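\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\mult}{mult}

\title{Counting realisations of frameworks:\\ an elementary proof of the tropical formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A minimally rigid graph with generic edge lengths has finitely many complex realisations in the plane, up to congruence. Clarke, Dewar, Green Tripp, Maxwell, Nixon, Ren and Smith proved that twice this number is the tropical intersection product of the Bergman fan of the graph, its negative, and a hyperplane. We give a short proof that uses no general theorem comparing algebraic and tropical intersections. One inequality holds because a realisation is determined by its valuation. The other holds because a tropical polynomial of degree $d$ in one variable has at most $d$ roots.
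\end{abstract}

\maketitle

\section{Introduction}

A \emph{framework} in the plane is a graph $G=([n],E)$ together with a \emph{realisation} $p$, which places each vertex $i$ at a point $p_i\in\RR^2$. One thinks of the edges as bars of fixed length, and calls the framework \emph{rigid} when the bars permit no motions other than those of the whole plane. Asimow and Roth \cite{AR} showed that, for generic $p$, this depends on $G$ alone. The graphs for which it holds are \emph{2-rigid}, and they are \emph{minimally 2-rigid} if no edge can be spared.

A generic rigid framework may still share its edge lengths with finitely many non-congruent ones. When complex coordinates are allowed, the number of congruence classes is an invariant of the graph, the \emph{2-realisation number} $c_2(G)$. Jackson and Owen \cite{JO} determined it for several families of graphs. Capco et al.\ \cite{CGG} found a recursion for it by studying realisations over the Puiseux series.

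Clarke et al.\ \cite{CDG} expressed $c_2(G)$ in terms of the Bergman fan of the graphic matroid $M_G$. Their proof carries the count through four parametrised ideals. It then applies a theorem of Helminck and Ren \cite{HeR}, in the form given in \cite{HoR}, that turns generic root counts into tropical intersection products. One could instead appeal to the multiplicity formula of Sturmfels and Tevelev \cite{ST} or the lifting theorem of Osserman and Payne \cite{OP}. On each of these routes, a substantial general theorem supplies the step from algebra to tropical geometry. The formula has since been extended to Hadamard products of arbitrary linear spaces \cite{Had}, again in the setting of generic root counts. Our aim is to prove it directly.

\medskip
\noindent\textbf{Our approach.}
In suitable coordinates the edge-length equations read $u_fv_f=\lambda_f$ for $f\in E$, where $u$ and $v$ lie in a linear space. We compare them with the equations $x_f+y_f=\alpha_f$, where $x$ and $y$ lie in the Bergman fan and the numbers $\alpha_f$ are \emph{linearly independent over $\QQ$}. This independence has two consequences. It forces the level sets of $x$ and $y$ to form a tree, so that two solutions with the same valuation coincide. It also makes the valuation of any polynomial in $\lambda$ depend only on $\val(\lambda)=\alpha$, so that a single Newton polygon bounds the number of tropical solutions. We never have to lift a tropical solution to an exact one. As a result we need no initial ideals, flatness, toric varieties or Hensel's lemma.

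Several ingredients are borrowed. The coordinates $(u,v)$ are those of \cite{CGG} and \cite{CDG}. The tree is the intersection graph of Ardila-Mantilla, Eur and Penaguiao \cite{AEP}, which is used in \cite[Section 4]{CDG} to evaluate the intersection product. Sorting solutions by their valuations goes back at least to Huber and Sturmfels \cite{HS}, and is applied to realisations in \cite{CGG,HHR}. Our Newton polygon argument is a concrete form of the classical fact that a valuation has at most $d$ extensions to a field extension of degree $d$; see \cite[Chapter II]{Neu}. What we contribute is the pair of direct estimates, Propositions \ref{prop:upper} and \ref{prop:lower}, that replace the general theorems above.

\medskip
\noindent\textbf{Statement of main result.}
We prove \cite[Theorem 3.8]{CDG} in full. The notation is explained in Section \ref{sec:prelim}.

\begin{maintheorem}[Theorem \ref{thm:main}]
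For every minimally 2-rigid graph $G=([n],E)$ with $n\ge3$ and every $e\in E$,
\[
c_2(G)=\frac12\,(-\Trop(M_G))\cdot\Trop(M_G)\cdot\Trop(y_e-1).
\]
\end{maintheorem}

\subsection{Outline}
Section \ref{sec:prelim} fixes the definitions and states the textbook facts that we use. Section \ref{sec:proof} contains the whole proof. Section \ref{sec:remarks} explains how the argument applies to other linear spaces and other fields.

\section{Preliminaries}\label{sec:prelim}

From now on, $G=([n],E)$ is minimally 2-rigid, $n\geq3$, and $e\in E$ is fixed. A property of \emph{generic} points of a complex variety is one that holds on a dense Zariski open subset. Products and valuations of vectors are taken coordinatewise.

\subsection{Rigidity preliminaries}
The squared edge lengths of a complex realisation are given by the map
\[
\ell_G\colon(\CC^2)^n\to\CC^E,\qquad
\ell_G(p)_{ij}=(p_{i,1}-p_{j,1})^2+(p_{i,2}-p_{j,2})^2 .
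\]
Minimal 2-rigidity implies that $G$ is connected, that $|E|=2n-3$, and that the Jacobian of $\ell_G$ has generic rank $2n-3$ \cite{AR}. In particular $\ell_G$ is dominant. Two realisations are \emph{congruent} if they differ by a translation and an element of $O(2,\CC)$. By definition, $c_2(G)$ is the number of congruence classes in a generic fibre of $\ell_G$.

\subsection{Matroidal preliminaries}
A set $F\subseteq E$ is a \emph{flat} of $M_G$ if it contains every edge whose ends are joined by a path in $F$. Its \emph{rank} is the size of a maximal forest in $F$. Writing $\chi_F$ for the indicator vector of $F$, a chain of flats $\emptyset=F_0\subsetneq\dots\subsetneq F_s=E$ defines the $s$-dimensional cone
\[
\cone(\chi_{F_1},\dots,\chi_{F_{s-1}})+\RR\chi_E\subseteq\RR^E .
\]
The sets $F_i\setminus F_{i-1}$ are the \emph{levels} of the cone. These cones form the \emph{Bergman fan} $\Trop(M_G)$. The maximal cones are those with $s=n-1$. They have multiplicity one, and in their chains $F_i$ has rank $i$.

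Thus $x\in\Trop(M_G)$ if and only if $\{f\mid x_f\geq r\}$ is a flat for every $r\in\RR$. The coordinates of such an $x$ take at most $n-1$ values, with equality exactly when $x$ is in the relative interior of a maximal cone.

\subsection{Tropical preliminaries}
We need only the definition of stable intersection \cite[Section 3.6]{MS}. For a rational cone $\sigma\subseteq\RR^E$, let $N_\sigma$ be the lattice of integer points in its span. The \emph{stable intersection} of balanced fans $\Sigma_1,\Sigma_2$ in $\RR^E$ consists of the cones $\sigma_1\cap\sigma_2$ with $\sigma_i\in\Sigma_i$ and $\dim(\sigma_1+\sigma_2)=|E|$. A top-dimensional cone $\rho$ has multiplicity
\begin{equation}\label{eq:mult}
\sum_{\tau_1,\tau_2}\mult(\tau_1)\mult(\tau_2)\,[\ZZ^E:N_{\tau_1}+N_{\tau_2}],
\end{equation}
summed over the maximal cones $\tau_i\in\Sigma_i$ that contain $\rho$ and satisfy $\tau_1\cap(\tau_2-\alpha)\neq\emptyset$. Here $\alpha\in\RR^E$ is any fixed vector outside a certain finite union of hyperplanes; as we are dealing with cones, it need not be small. We choose $\alpha$ so that, in addition, \emph{its coordinates are linearly independent over $\QQ$}.

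The \emph{tropical intersection product} of fans whose codimensions sum to $|E|$ is the multiplicity of the origin in their iterated stable intersection. Finally, $\Trop(y_e-1)$ is the hyperplane $\{w\mid w_e=0\}$ with multiplicity one.

\subsection{Algebraic preliminaries}
We use two standard facts.
\begin{enumerate}
\item[(A)] If $X\to Y$ is a dominant morphism of irreducible complex varieties with finite generic fibre, then that fibre has $[\CC(X):\CC(Y)]$ points \cite[Proposition 7.16]{Har}.
\item[(B)] The field $K$ of \emph{Hahn series}, that is, of formal sums $\sum_{r\in\RR}c_rt^r$ with $c_r\in\CC$ and well-ordered support, is algebraically closed \cite{Mac}.
\end{enumerate}
The valuation $\val$ of a non-zero series is its least exponent, and $\val(0)=\infty$. The valuation of a finite sum is at least the minimum of the valuations of its terms, with equality if that minimum is attained only once.

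Suppose that $\mu\in K^E$ has $\val(\mu)=\alpha$. By the choice of $\alpha$, distinct monomials $\mu^m$ have distinct valuations $m\cdot\alpha$. Hence every non-zero complex polynomial $P=\sum_m c_m\lambda^m$ satisfies
\begin{equation}\label{eq:monomial}
\val P(\mu)=\min\{m\cdot\alpha\mid c_m\neq0\}.
\end{equation}
In particular, the coordinates of $\mu$ are algebraically independent over $\CC$.

\section{Realisation numbers via valuations}\label{sec:proof}

We first write each side of the formula as the number of solutions of a system of equations, and then compare the two systems.

\subsection{Realisations and tropical realisations}
Write each edge as $ij$ with $i<j$. For $R=\CC$ or $R=K$, put
\[
U(R)=\{(z_i-z_j)_{ij\in E}\mid z\in R^n\},\qquad
X(R)=\{(u,v)\in U(R)^2\mid u_e=1\}.
\]
Then $X=X(\CC)$ is an affine space of dimension $2n-3$. Set $d=2c_2(G)$.

\begin{lemma}\label{lem:degree}
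The map $\varphi\colon X\to\CC^E$, $(u,v)\mapsto uv$, is dominant, and its generic fibre has $d$ points.
\end{lemma}

\begin{proof}
Give the point $(a,b)\in\CC^2$ the coordinates $z=a+\mathrm{i}b$ and $z'=a-\mathrm{i}b$, so that $a^2+b^2=zz'$. The group $O(2,\CC)$ then consists of the rotations $(z,z')\mapsto(sz,s^{-1}z')$, for $s\in\CC^*$, and their composites with the swap of $z$ and $z'$. Since $G$ is connected, taking differences along edges identifies realisations modulo translation with pairs $(u,v)\in U(\CC)^2$, and $\ell_G$ becomes $(u,v)\mapsto uv$.

Let $\lambda\in\CC^E$ be generic. Then $\lambda_e\neq0$. Also $\lambda\neq w^2$ for all $w\in U(\CC)$, because $\dim U(\CC)=n-1<2n-3$. Each congruence class over $\lambda$ is the union of the rotation orbits of two pairs $(u,v)$ and $(v,u)$. These orbits differ, since $v=su$ would give $\lambda=(\sqrt{s}\,u)^2$. As $\lambda_e\neq0$, each orbit meets $X$ exactly once. So $|\varphi^{-1}(\lambda)|=2c_2(G)>0$.
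\end{proof}

By (A), the functions $\lambda_f=u_fv_f$ on $X$ generate a rational function field $\CC(\lambda)$ with
\begin{equation}\label{eq:degree}
[\CC(X):\CC(\lambda)]=d .
\end{equation}

\begin{definition}
The set of \emph{tropical realisations} is
\[
T=\{(x,y)\in\Trop(M_G)^2\mid x+y=\alpha,\ x_e=0\}.
\]
For $(x,y)\in T$, let $\Gamma(x,y)$ be the bipartite multigraph with one vertex for each value taken by $x$, one vertex for each value taken by $y$, and an edge joining $x_f$ to $y_f$ for each $f\in E$.
\end{definition}

\begin{lemma}\label{lem:tree}
If $(x,y)\in T$, then $\Gamma(x,y)$ is a tree, and $x$ and $y$ each take $n-1$ values. Moreover,
\[
|T|=(-\Trop(M_G))\cdot\Trop(M_G)\cdot\Trop(y_e-1).
\]
\end{lemma}

\begin{proof}
The alternating sum of the numbers $\alpha_f=x_f+y_f$ around a cycle of $\Gamma(x,y)$ would vanish, contrary to the choice of $\alpha$. So $\Gamma(x,y)$ is a forest. It has $2n-3$ edges and at most $n-1$ vertices on each side, which proves the first statement.

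All cones of $\Trop(M_G)$ contain the line $\RR\chi_E$ and have dimension at most $n-1$. If the spans of two of them sum to $\RR^E$, they therefore meet in exactly this line. So the stable intersection of $-\Trop(M_G)$ and $\Trop(M_G)$ is supported on $\RR\chi_E$, and by \eqref{eq:mult} its multiplicity is
\begin{equation}\label{eq:sum}
\sum_{(\sigma,\tau)}[\ZZ^E:N_\sigma+N_\tau],
\end{equation}
summed over ordered pairs of maximal cones of $\Trop(M_G)$ with $\alpha\in\sigma+\tau$. The hyperplane $w_e=0$ meets this line with lattice index one, so \eqref{eq:sum} is the triple product.

Take such a pair $(\sigma,\tau)$ and write $\alpha=x+y$ with $x\in\sigma$ and $y\in\tau$. Moving a multiple of $\chi_E$ from $x$ to $y$, we may assume that $(x,y)\in T$. By the first statement, the vertices of the tree $\Gamma(x,y)$ correspond to the levels of $\sigma$ and $\tau$. Given weights on the edges of a rooted tree, there is a unique way to weight the vertices so that the root has weight $0$ and each edge weight is the sum of the weights of its ends: work outwards from the root. Root our tree at $x_e$. With edge weights $\alpha$, this shows that $(x,y)$ is the only point of $T$ in $\sigma\times\tau$. Integer edge weights give integer vertex weights, so $N_\sigma+N_\tau=\ZZ^E$.

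Conversely, the first statement shows that each point of $T$ lies in just one product of maximal cones. Hence \eqref{eq:sum} equals $|T|$.
\end{proof}

\subsection{Comparing the two counts}
It remains to show that $d=|T|$. Both inequalities use the following observation.

\begin{lemma}\label{lem:path}
Let $x\in\Trop(M_G)$ take $n-1$ values, and let $B\subseteq E$ contain exactly one edge for each value. Then $B$ is a spanning tree of $G$. If $f\in E$ and $g\in B$ satisfy $x_f=x_g$, then every $w\in U(K)$ satisfies
\begin{equation}\label{eq:path}
w_f=\pm w_g+\big(\text{a signed sum of terms $w_h$ with $h\in B$ and $x_h>x_f$}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $F_0\subsetneq\dots\subsetneq F_{n-1}$ be the chain of the maximal cone containing $x$, and let $b_i$ be the edge of $B$ in $F_i\setminus F_{i-1}$. Since $F_{i-1}$ is a flat and $F_i$ has rank $i$, induction shows that $\{b_1,\dots,b_i\}$ is a maximal forest in $F_i$. If $f\in F_i\setminus F_{i-1}$, then this forest contains a path joining the ends of $f$. The path uses $b_i=g$, as $f$ is not in the flat $F_{i-1}$. Summing $w$ along it gives \eqref{eq:path}.
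\end{proof}

\begin{proposition}\label{prop:upper}
We have $d\leq|T|$.
\end{proposition}

\begin{proof}
Let $S=\{(u,v)\in X(K)\mid u_fv_f=t^{\alpha_f}\text{ for all }f\in E\}$. By \eqref{eq:monomial}, the assignment $\lambda_f\mapsto t^{\alpha_f}$ embeds $\CC(\lambda)$ in $K$. By \eqref{eq:degree} and (B), this embedding has $d$ extensions to $\CC(X)$. Each sends the coordinate functions to a point of $S$, and is determined by that point. So $|S|\geq d$.

Let $(u,v)\in S$. If a path joins the ends of $f$, then $u_f$ is a signed sum of the coordinates of $u$ along it. So each set $\{f\mid\val(u_f)\geq r\}$ is a flat, and likewise for $v$. Hence $\val$ maps $S$ to $T$, and it suffices to show that this map is injective.

Suppose that $(u,v),(u',v')\in S$ both have valuation $(x,y)$. Put $q_f=u'_f/u_f=v_f/v'_f$. Since $q_e=1$, we must show that all the $q_f$ are equal. If they are not, then
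\[
\delta=\min_{f,g\in E}\val(q_f-q_g)
\]
is finite. Take $f,g$ with $x_f=x_g$, and consider $w=u'-q_gu\in U(K)$. Its coordinates are $w_h=(q_h-q_g)u_h$, so $w_g=0$ and $\val(w_h)\geq\delta+x_h$ for all $h$. Applying \eqref{eq:path} with a set $B$ containing $g$ gives $\val(w_f)>\delta+x_f$, that is,
\begin{equation}\label{eq:closer}
\val(q_f-q_g)>\delta .
\end{equation}
The same argument with $v-q_gv'$, whose coordinates are $(q_h-q_g)v'_h$, gives \eqref{eq:closer} when $y_f=y_g$. Thus \eqref{eq:closer} holds whenever $f$ and $g$ share a vertex in $\Gamma(x,y)$. The relation \eqref{eq:closer} is transitive and $\Gamma(x,y)$ is connected, so it holds for all $f$ and $g$. This contradicts the definition of $\delta$.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $|T|\leq d$.
\end{proposition}

\begin{proof}
The set $T$ is finite, and each $(x,y)\in T$ is determined by $x$. So we can choose $k\in\ZZ_{\geq0}^E$ such that the numbers $k\cdot x$, for $(x,y)\in T$, are distinct. Let $u^k=\prod_f u_f^{k_f}$. By \eqref{eq:degree}, there are a non-empty set $I\subseteq\{0,\dots,d\}$ and non-zero complex polynomials $P_i$ such that
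\begin{equation}\label{eq:relation}
\sum_{i\in I}P_i(uv)\,(u^k)^i=0 .
\end{equation}
This is a polynomial identity on the affine space $X$, so it also holds on $X(K)$. Let $\pi_i$ be the right-hand side of \eqref{eq:monomial} for $P=P_i$. The function
\[
\psi(r)=\min_{i\in I}(\pi_i+ir)
\]
is concave and piecewise linear with slopes in $\{0,\dots,d\}$, so it has at most $d$ breakpoints. We show that $k\cdot x$ is one of them for every $(x,y)\in T$.

Choose a spanning tree $B$ for $x$ as in Lemma \ref{lem:path}, with $e\in B$. Let $u\in U(K)$ be the vector with $u_b=t^{x_b}$ for $b\in B$. Then $u_e=1$, and $\val(u)=x$ by \eqref{eq:path}. In the same way, choose $v\in U(K)$ with $\val(v)=y$. Now $(u,v)\in X(K)$ and $\val(uv)=\alpha$. By \eqref{eq:monomial}, the $i$th term of \eqref{eq:relation} at this point has valuation $\pi_i+i\,(k\cdot x)$. The terms sum to zero, so the least of these valuations is attained twice. Hence $k\cdot x$ is a breakpoint of $\psi$.
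\end{proof}

\begin{theorem}[{\cite[Theorem 3.8]{CDG}}]\label{thm:main}
For every minimally 2-rigid graph $G=([n],E)$ with $n\geq3$ and every $e\in E$,
\[
2c_2(G)=(-\Trop(M_G))\cdot\Trop(M_G)\cdot\Trop(y_e-1).
\]
\end{theorem}

\begin{proof}
Propositions \ref{prop:upper} and \ref{prop:lower} give $2c_2(G)=d=|T|$. Now apply Lemma \ref{lem:tree}.
\end{proof}

\begin{example}
Let $G$ be the triangle, with $e=12$ and $\alpha_{12}<\alpha_{13}<\alpha_{23}$. There are two tropical realisations, with $(x_{12},x_{13},x_{23})$ equal to $(0,0,\alpha_{23}-\alpha_{12})$ or $(0,\alpha_{13}-\alpha_{12},0)$. They are distinguished by $x_{13}$, so we may take $u^k=u_{13}$. The relation \eqref{eq:relation} is
\[
\lambda_{13}+(\lambda_{23}-\lambda_{12}-\lambda_{13})\,u_{13}+\lambda_{12}\,u_{13}^2=0 .
\]
Hence $\psi(r)=\min(\alpha_{13},\,\alpha_{12}+r,\,\alpha_{12}+2r)$. Its breakpoints $0$ and $\alpha_{13}-\alpha_{12}$ are the two values of $x_{13}$, in agreement with $c_2(G)=1$.
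\end{example}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Hadamard products}
After Lemma \ref{lem:degree}, the graph serves only to describe a linear space. Let $U,V\subseteq\CC^E$ be subspaces, neither in a coordinate hyperplane, with $\dim U+\dim V=|E|+1$ and matroids $M,N$. Put $X=\{(u,v)\in U\times V\mid u_e=1\}$. Replace spanning trees by bases, paths by linear relations among the coordinates, and the signs in \eqref{eq:path} by non-zero constants. The proof then shows that the generic fibre of $(u,v)\mapsto uv$ on $X$ has
\[
(-\Trop(N))\cdot\Trop(M)\cdot\Trop(y_e-1)
\]
points. If the map is not dominant, both numbers are zero: a point of $T$ would yield, as in Proposition \ref{prop:lower}, a vector $uv$ with algebraically independent coordinates. This recovers the case of \cite[Theorem 1.3]{Had} in which the dimensions sum to $|E|+1$.

\subsection{Positive characteristic}
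It is left open in \cite[Remark 1.5]{Had} whether that theorem holds over other algebraically closed fields, especially in characteristic $2$. In the case just described, it does. Fact (B) holds over any algebraically closed coefficient field. In characteristic $p$, take $d$ to be the separable degree of the extension in \eqref{eq:degree}; this counts both the points of a generic fibre and the embeddings in Proposition \ref{prop:upper}. In Proposition \ref{prop:lower}, multiply $k$ by a large power of $p$. Then $u^k$ is separable over the subfield generated by $\lambda$, so it again has degree at most $d$. The rest of the argument is unchanged.

\end{document}
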